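\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\ext}{\operatorname{ext}}
\newcommand{\netext}{\operatorname{netext}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Tunnel Number of Arborescent Links]{The Tunnel Number of Arborescent Links with Weights at Least Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tunnel number of every arborescent link whose tree has all weights at least $4$ in absolute value and has no subtree of determinant zero. It is the least number of disjoint paths needed to cover the vertices of the tree, and it is one less than the bridge number. In particular, it does not depend on the weights. The determinant hypothesis holds automatically for alternating trees and for trees of valence at most $5$. The constant $4$ cannot be lowered to $3$.
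\end{abstract}

\maketitle

\tableofcontents

\section{Motivation}

The tunnel number $t(L)$ of a link $L\subset S^3$ is the least number of arcs that must be attached to $L$ to make its exterior a handlebody. Upper bounds can be read from a diagram; for example, $t(L)\le b(L)-1$, where $b(L)$ is the bridge number. Lower bounds are much harder to find. Lustig and Moriah \cite{LM} proved that $t=b-1$ for Montesinos knots whose denominators have a common factor, and treated generalized Montesinos knots under similar conditions. The Montesinos knots of tunnel number one were classified by Morimoto, Sakuma, and Yokota \cite{MSY} and Klimenko and Sakuma \cite{KS}, and the alternating ones by Lackenby \cite{Lackenby}. Castellano-Mac\'ias and Owad \cite{CO} used these results to compute the tunnel numbers of the alternating knots with $11$ and $12$ crossings.

These results either need a divisibility condition or only separate tunnel number one from higher values. We would like to read the exact tunnel number of an arborescent link from its weighted tree $T$. Let $P(T)$ be the \emph{path cover number} of $T$, the least number of disjoint paths containing all its vertices. A single vertex counts as a path. The remaining terms in our main theorem are defined in Section~\ref{Background}.

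\begin{Th}\label{main}
Let $T$ be a weighted tree such that
\begin{enumerate}
\item[(A1)] every weight has absolute value at least $4$, and
\item[(A2)] every connected subtree has nonzero determinant.
\end{enumerate}
Then every arborescent link $L$ with tree $T$ satisfies
\[
t(L)=P(T)\qquad\text{and}\qquad b(L)=P(T)+1.
\]
If $L$ is a knot, then its genus $g$ bridge number is $P(T)+1-g$ for $0\le g\le P(T)$.
\end{Th}

The theorem applies to trees of every shape, and the amount of twisting required does not grow with the tree. Condition (A2) follows from (A1) when adjacent weights have opposite signs, which is the case of alternating diagrams, and when all valences are at most $5$. We do not treat all arborescent links: the formula can fail if weights $\pm3$ are allowed, and we do not know whether (A2) can be dropped.

The inequality $b(L)\le P(T)+1$ is due to Baader, Blair, Kjuchukova, and Misev \cite{BBKM}, who proved equality for trees with many twigs. Their lower bound uses generating sets of meridians and does not bound the tunnel number. Owad \cite{Owad} obtained higher genus bridge numbers of certain Montesinos knots from the theorem of Lustig and Moriah. Heegaard splittings of the double branched covers were described by Moriah and Schultens \cite{MS} and Schultens \cite{Schultens}, and we adapt several of their ideas. However, a genus $g$ Heegaard surface of the link exterior lifts to a surface of genus $2g-1$, so the Heegaard genus of the cover gives only about half of the bound we need. We work instead with the net extent of Taylor and Tomova \cite{TT1,TT2}.

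Sections~\ref{Background} and \ref{Convention} fix terminology and standing assumptions, and Section~\ref{Idea} outlines the argument. Section~\ref{Tools} develops the tools, and Section~\ref{Orbifolds} classifies the relevant essential surfaces. Section~\ref{Three} treats trees with at most three leaves and Section~\ref{More} treats larger trees. Section~\ref{Conclusion} completes the proof and shows that the constant $4$ is sharp.

\section{Background}\label{Background}

Let $T$ be a finite tree with an integer weight $w_v$ at each vertex $v$. Take an unknotted closed band with $w_v$ half twists for each vertex, and plumb the bands along the edges of $T$. The boundary of this surface is an \emph{arborescent link} with tree $T$; see \cite{BSknots}. Different choices in the construction give mutant links, and we write $L(T)$ for any one of them. The \emph{determinant} of $T$ is that of the matrix with diagonal entries $w_v$, with entry $1$ for each pair of adjacent vertices, and with $0$ elsewhere. This matrix presents the first homology of the double branched cover.

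A \emph{branch vertex} is a vertex $v$ of valence $m\ge3$. Its \emph{arms} are the components $T_1,\ldots,T_m$ of $T-v$, and an arm containing only one leaf of $T$ is a \emph{twig}. The \emph{axis} $A_v$ is a small circle around the band of $v$. It is unknotted, and it bounds $m$ twice-punctured disks with disjoint interiors which cut $(S^3,L)$ into $m$ tangles, one for each arm. The tangle of a twig is rational, and its denominator is the absolute value of the determinant of the twig. Cutting the band of $v$ is a band move which turns $L$ into a connected sum $L(T_1)\#\cdots\#L(T_m)$.

Surfaces are transverse to $L$, and their intersections with $L$ are \emph{punctures}. A curve on a surface $F$ is \emph{essential} if it bounds no disk in $F$ with at most one puncture. A \emph{c-disk} for $F$ is a disk with at most one puncture that meets $F$ exactly in its boundary, which is essential in $F$. A surface without c-disks is \emph{c-incompressible}. A closed c-incompressible surface is \emph{c-essential} if no component bounds a \emph{trivial ball}, that is, a ball meeting $L$ in nothing or in one unknotted arc.

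A \emph{compression body pair} is a connected pair $(C,\tau)$, with a distinguished boundary component $\partial_+C$, that can be cut into trivial balls and products $(F\times I,\text{points}\times I)$ by disks which have boundary in $\partial_+C$ and at most one puncture each. The rest of its boundary, $\partial_-C$, is c-incompressible in $C$. If $\partial_-C$ is empty we have a \emph{handlebody pair}. It may contain closed components of $\tau$, called \emph{core loops}.

A \emph{bridge surface} $H$ splits $(S^3,L)$ into two handlebody pairs. It is \emph{strongly irreducible} if any two c-disks on opposite sides of $H$ intersect. A \emph{multiple bridge surface} $\cH=\cH^+\sqcup\cH^-$ splits $(S^3,L)$ into compression body pairs, whose positive boundaries form the \emph{thick surfaces} $\cH^+$ and whose negative boundaries form the \emph{thin surfaces} $\cH^-$. We require it to be co-oriented so that each compression body is a cobordism between its two ends and no loop crosses $\cH$ always positively. These are the oriented multiple v.p.-bridge surfaces of \cite{TT1}. Set
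\[
\ext(F)=-\tfrac12\chi(F\setminus L),\qquad \netext(\cH)=\ext(\cH^+)-\ext(\cH^-),
\]
and let $\nu(L)$ be the minimum of $\netext(\cH)$. A bridge surface of genus $g$ with $2b$ punctures has extent $g+b-1$. A tunnel system gives a bridge surface without punctures, so
\begin{equation}\label{chain}
\nu(L)\le t(L)\le b(L)-1.
\end{equation}

We rely on the following three theorems.

\begin{Th}[Taylor--Tomova \cite{TT1,TT2}]\label{thin}
The minimum $\nu(L)$ is attained by a multiple bridge surface whose thin surfaces are c-essential. If it has no thin surfaces, then it is a strongly irreducible bridge surface.
\end{Th}

This combines the Main Theorem of \cite{TT1} with the fact, from \cite{TT2}, that the moves used to reduce and thin a surface do not increase net extent. In their notation $\nu=\netext_\infty$.

\begin{Th}[Taylor--Tomova \cite{TT2}, Theorem 5.7]\label{additive}
If $L$ is a connected sum of prime nonsplit links $L_1,\ldots,L_m$, then $\nu(L)\ge\sum_i\nu(L_i)$.
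\end{Th}

Their statement concerns some prime factorization, and the prime factors of a link are unique \cite{Hashizume}.

\begin{Th}[Baader--Blair--Kjuchukova--Misev \cite{BBKM}]\label{upper}
Every arborescent link satisfies $b(L(T))\le P(T)+1$.
\end{Th}

They write the bound as $f(T)+2$, where $f(T)=P(T)-1$ is the least number of edges whose removal leaves a union of paths.

\section{Convention}\label{Convention}

Call a tree \emph{admissible} if it satisfies (A1) and (A2). Connected subtrees of an admissible tree are admissible. We first record two sources of examples.

\begin{Prop}
Suppose $T$ satisfies (A1). If adjacent weights have opposite signs, or if every valence is at most $5$, then $T$ is admissible.
\end{Prop}
\begin{proof}
Both hypotheses pass to subtrees. The determinant is the sum, over all matchings of $T$, of the product of the unmatched weights and a factor $-1$ for each matched edge. In the first case all terms have the same sign. In the second case the adjacency matrix has norm less than $2\sqrt{5-1}=4$, so adding the diagonal matrix of weights gives an invertible matrix.
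\end{proof}

From now on $T$ is admissible, $k$ is its number of leaves, and $L=L(T)$. By (A1), every path in $T$ has determinant at least $4$ in absolute value. We write $Y$ for the double branched cover of $L$, and a tilde for preimages in $Y$. The manifold $Y$ is irreducible and is not $S^3$ (see Section~\ref{Orbifolds}), so $L$ is nontrivial, prime, and nonsplit. Isotopies of surfaces are isotopies in the pair $(S^3,L)$.

We use the equivariant loop theorem \cite{MY} in two standard ways. A surface is c-incompressible exactly when its preimage has no compressing disk, and a pair is a handlebody pair exactly when its preimage is a handlebody. In particular, a handlebody pair contains no c-essential surface.

\section{Idea of the Proof}\label{Idea}

By \eqref{chain} and Theorem~\ref{upper}, it suffices to prove $\nu(L)\ge P(T)$. We argue by induction, using a surface as in Theorem~\ref{thin}. Condition (A2) forces every thin surface to be a Conway sphere. If there is one, we cut along it and fill both sides with rational tangles, obtaining two smaller trees.

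Otherwise we have a strongly irreducible bridge surface $H$. Suppose that $H$ contains the axis of a vertex $v$. We take cyclic covers of high degree branched over this axis and apply additivity, which reduces the problem to the tree $T-v$. If $H$ contains no suitable axis, we cut $(S^3,L)$ along a maximal family of Conway spheres. Then $H$ is transverse to the Seifert fibers in all pieces but one, and an Euler characteristic count gives $\ext(H)\ge k-1\ge P(T)$. Trees with three leaves have no Conway sphere to cut along, so for them we put the axis in thin position instead.

\section{Tools and Definitions Used for Bounding Net Extent}\label{Tools}

We begin with three facts about path covers. Recursions of this kind are familiar from the study of eigenvalue multiplicities of trees \cite{JD}.

\begin{Lemma}\label{paths}\leavevmode
\begin{enumerate}
\item If $k\ge2$, then $P(T)\le k-1$.
\item If a branch vertex $v$ with arms $T_1,\ldots,T_m$ has at least two twigs, then $P(T)\le\sum_iP(T_i)-1$.
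\item Divide the arms of a branch vertex $v$ into two groups. Let $T_i'$ consist of $v$, the $i$th group, and a new leaf attached to $v$. Then $P(T)\le P(T_1')+P(T_2')-1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), join two leaves by a path, and then run a path from each further leaf up to the part already covered. For (2), cover each arm optimally and join two twigs through $v$. For (3), note that $T_i'$ has an optimal cover in which the new leaf and $v$ lie on the same path. Indeed, if the leaf is a path by itself, we can cut the path through $v$ next to $v$ and attach the leaf. Now delete the two new leaves and join the two paths that end at $v$.
\end{proof}

\begin{Def}
A \emph{sweepout} for a bridge surface $H$ is a map $h\colon S^3\to[-1,1]$ with the following properties. The sets $h^{-1}(\pm1)$ are spines of the two sides, containing the core loops and one point of each arc. Between the spines, $h$ is the projection of a product $H\times(-1,1)$ in which $L$ is vertical. We write $H_t=h^{-1}(t)$.
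\end{Def}

The next lemma adapts two well-known arguments to c-disks. For part (1) compare \cite{BSS}. Part (2) is a form of a theorem of Casson and Gordon \cite{CG}; compare also \cite[Section 7]{TT1}.

\begin{Lemma}\label{sweep}
Let $H$ be a strongly irreducible bridge surface with sides $V$ and $W$.
\begin{enumerate}
\item If $\cS$ is a disjoint union of c-incompressible $4$-punctured spheres, then $H$ can be isotoped so that every curve of $H\cap\cS$ is essential in $\cS$.
\item Let $\Delta$ be a nonempty family of disjoint c-disks for $H$ in $V$, and let $N$ be the union of $W$ and a regular neighborhood of $\Delta$. Then $\partial N$ has no c-disk in $N$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (1), let $F=\cS$ and let $h$ be a sweepout with $V$ below. In (2), suppose that $F$ is a c-disk for $\partial N$ in $N$. Let $h$ sweep out $N$ by copies of $H$, from the union of $\partial N$ and the arcs dual to $\Delta$ up to the spine of $W$. Put $F$ in general position, so that its tangencies and punctures between the spines occur at distinct heights. Call the other heights regular.

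Label a regular height $t$ with $V$ (respectively $W$) if some curve of $H_t\cap F$ that is inessential in $F$ bounds a c-disk for $H_t$ below (respectively above) $H_t$. If some curve is inessential in $F$ and essential in $H_t$, then $t$ has a label. To see this, take such a curve innermost in $F$, and clear the interior of the disk it bounds by swapping disks with $H_t$. Curves that occur at the same height, or at heights separated by just one nonregular height, can be made disjoint in $H$. By strong irreducibility, the two labels never occur at such a pair of heights.

At every regular height, some curve of $H_t\cap F$ is essential in $H_t$. Otherwise disk swaps would move $F$ off $H_t$. This would give a c-essential sphere in a handlebody pair in (1), and a c-disk for the negative boundary of a compression body pair in (2).

For $t$ near $1$ all the curves bound small disks above $H_t$, so the label is $W$. For $t$ near $-1$ the label is $V$. In (1) the reason is the same. In (2), $F$ must meet a dual arc, since otherwise the single curve of $H_t\cap F$ would bound a c-disk above $H_t$ disjoint from $\Delta$. A meridian of this arc gives the label.

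It follows that some regular height has no label. In (2) this is a contradiction, because all curves in $F$ are inessential. In (1), each curve at this height that is inessential in $\cS$ is also inessential in $H_t$. Since $L$ is prime and nonsplit, these curves can be removed by isotopy.
\end{proof}

The following proposition provides the main inductive step.

\begin{Prop}\label{axis}
Let $v$ be a branch vertex with arms $T_1,\ldots,T_m$. If $A_v$ is isotopic in $S^3\setminus L$ into a bridge surface $H$, then
\[
\ext(H)\ge\sum_{i=1}^m\nu(L(T_i))-1.
\]
\end{Prop}
\begin{proof}
Push $A=A_v$ slightly off $H$, and tube $H$ to the boundary of a neighborhood of $A$ along a vertical arc. This stabilization is a bridge surface $H_1$ for $L\cup A$ in which $A$ is a core loop, and $\ext(H_1)=\ext(H)+1$.

Since $A$ is unknotted, the $q$-fold cyclic cover of $S^3$ branched over $A$ is $S^3$. Let $L_q$ and $H_q$ be the preimages of $L$ and $H_1$. Disks cutting the sides of $H_1$ into trivial balls lift to disks doing the same for $H_q$, and the preimage of the side containing $A$ is connected. So $H_q$ is a bridge surface for $L_q$, with $\ext(H_q)=q\,\ext(H_1)$. The link $L_q$ is arborescent, with $q$ copies of each arm $T_i$ attached to a central vertex.

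Cutting the band of $v$ replaces two short arcs of $L$ by two new arcs, inside a ball disjoint from $A$. Fix a sweepout $h$ for $H_1$ whose spines contain $A$. By general position, the interiors of the new arcs miss the spines, and $h$ has finitely many critical points on them. Now perform this move in just \emph{one} lift of the ball. The result $L_q'$ is a connected sum of $q$ copies of each link $L(T_i)$.

Between the spines of the lifted sweepout, $L_q'$ has a number of critical points that is bounded independently of $q$. Pull each maximum up to the upper spine and each minimum down to the lower spine, along vertical arcs. Then $H_q$ is a bridge surface for $L_q'$, and its extent has grown by at most a constant $C$ independent of $q$. Each $L(T_i)$ is prime and nonsplit, so Theorem~\ref{additive} gives
\[
q\sum_i\nu(L(T_i))\le\nu(L_q')\le q\,(\ext(H)+1)+C.
\]
Divide by $q$ and let $q\to\infty$.
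\end{proof}

\section{Description of Arborescent Links in Terms of Orbifolds}\label{Orbifolds}

We recall the structure of $(S^3,L)$ as an orbifold with cone angle $\pi$ along $L$; see \cite{BSknots,Oertel}. If $T$ is a path, then $Y$ is a lens space of order at least $4$. Assume now that $k\ge3$.

A \emph{standard sphere} at a branch vertex $v$ is a union of two of the disks bounded by $A_v$, such that the arms on each side contain at least two leaves of $T$. Choose a family $\cS$ of $k-3$ disjoint, pairwise nonparallel standard spheres. It contains one sphere for each chain in $T$ joining consecutive branch vertices, and $m-3$ further spheres at each vertex of valence $m$.

The family $\cS$ cuts $(S^3,L)$ into $k-2$ \emph{pieces}. Each piece $X$ belongs to a branch vertex $v$, contains some number $j$ of twigs, and has $3-j$ boundary spheres. Its preimage $\widetilde X$ is Seifert fibered, and $A_v$ lifts to a pair of fibers. The base is a sphere with $3-j$ holes and $j$ cone points, whose orders $\alpha\ge4$ are the denominators of the twigs. Hence $Y$ is irreducible and $\cS$ is c-incompressible.

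Isotopy classes of essential curves on a sphere of $\cS$ correspond to slopes on its preimage, which is a torus. Two adjacent pieces have the same fiber slope if they belong to the same vertex. Otherwise their fiber slopes differ, since the chain between the two vertices is empty or has nonzero determinant.

A surface in a piece is \emph{vertical} if its preimage is a union of fibers, and \emph{horizontal} if its preimage is transverse to the fibers. We use the following form of the verticalization theorem. A component that is c-incompressible but boundary compressible is boundary parallel, because $\partial\widetilde X$ consists of tori.

\begin{Th}[Bonahon--Siebenmann \cite{BS}]\label{vertical}
Let $F$ be a c-incompressible surface in a piece $X$, whose boundary curves are essential in $\partial X$. If no component of $F$ bounds a trivial ball or is parallel into $\partial X$, then $F$ is isotopic to a vertical or a horizontal surface.
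\end{Th}

Let $Z$ be a connected union of pieces. Suppose that each of them contains a horizontal surface, and that the slopes of these surfaces agree on the spheres interior to $Z$. Co-oriented by the fibers, each surface defines a cohomology class that is nonzero on the fiber and zero on the boundary slopes. The pieces are arranged in a tree, so we can rescale these classes to fit together into a class $\varphi\in H^1(\widetilde Z;\mathbb Q)$. Let $x_u$ be the value of $\varphi$ on the fiber of the vertex $u$ in the plumbing description of $Y$. With suitable orientations, the plumbing relations give
\begin{equation}\label{relation}
w_ux_u+\sum_{u'\text{ adjacent to }u}x_{u'}=0
\end{equation}
for every vertex $u$ whose part of the plumbing lies in $\widetilde Z$. We regard the chains leaving $Z$ as lying in $Z$.

\begin{Lemma}\label{horizontal}
In this situation $\partial Z$ is nonempty, and on some sphere of $\partial Z$ the horizontal slope is not the fiber slope of the piece outside $Z$.
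\end{Lemma}
\begin{proof}
Suppose not. A horizontal slope is not the fiber slope of its own piece, so each piece adjacent to $Z$ belongs to a vertex $v'$ different from those of $Z$, and $x_{v'}=0$. Remove these vertices from $T$, and let $U$ be the component corresponding to $Z$. By \eqref{relation}, $(x_u)_{u\in U}$ is a nonzero vector in the kernel of the matrix of $U$. This contradicts (A2).
\end{proof}

The next proposition follows the method of Oertel \cite{Oertel} for Montesinos links.

\begin{Prop}\label{essential}
Every connected c-essential surface in $(S^3,L)$ is isotopic to a standard sphere. In particular, there is none if $k\le3$.
\end{Prop}
\begin{proof}
If $T$ is a path, then $Y$ contains no incompressible surface. Otherwise, isotope such a surface $F$ to meet $\cS$ minimally. Either $F$ is parallel to a sphere of $\cS$, or Theorem~\ref{vertical} applies in each piece that $F$ meets. A maximal connected union of pieces in which $F$ is horizontal would contradict Lemma~\ref{horizontal}. So $F$ is vertical in every piece, and it cannot cross a sphere between pieces of different vertices.

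Thus $F$ is vertical in the union of the pieces of a single vertex $v$. The base of this fibered orbifold is a polygon, whose sides are mirrors or boundary arcs and whose corners are the twigs. The surface over a circle in the polygon is compressible. The surface over an arc between mirrors is a union of two twice-punctured disks bounded by $A_v$. It is c-essential only if there are at least two leaves on each side.
\end{proof}

\section{Net Extent for Trees with at Most Three Leaves}\label{Three}

\begin{Prop}\label{base}
If $T$ is a path, then $\nu(L)\ge1$. If $T$ has three leaves, then $\nu(L)\ge2$.
\end{Prop}

By Theorem~\ref{thin} and Proposition~\ref{essential}, in both cases $\nu(L)$ is attained by a bridge surface $H$. A bridge surface of a nonempty link has nonnegative extent. If the extent is zero, it is a twice-punctured sphere or an unpunctured torus, and the link is the unknot or the Hopf link. This proves the first statement.

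Now let $T$ have three leaves, and suppose for contradiction that $\ext(H)\le1$. Let $A$ be the axis of the branch vertex. By Proposition~\ref{axis} and the first statement, $A$ is not isotopic into $H$. Following Hatcher and Oertel \cite{HO}, we use the twice-punctured disks $D_1,D_2,D_3$ bounded by $A$, which cut $(S^3,L)$ into rational tangles $B_1,B_2,B_3$ with denominators $\alpha_i\ge4$.

\begin{Lemma}\label{level}
After an isotopy, $H$ meets $A$, and every arc of $H\cap D_i$ separates the two punctures of $D_i$, for each $i$.
\end{Lemma}
\begin{proof}
We apply Gabai's argument \cite[Lemma 4.4]{Gabai}. Isotope $A$ in $S^3\setminus L$ to have minimal width with respect to a sweepout for $H$, and put the $D_i$ in general position. If an arc of $H_t\cap D_i$ cuts off an unpunctured disk from $D_i$, then an outermost such arc gives an upper or a lower disk for $A$ that is disjoint from $L$.

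Consider the heights between a minimum of $A$ and a maximum immediately above it. We may arrange that there is a lower disk near the bottom and an upper disk near the top. An upper and a lower disk at the same height, or at heights separated by a single tangency, would either reduce the width or isotope $A$ into a level. Neither is possible. When the level passes a puncture of $D_i$, only one arc changes, and it separates the punctures either before or afterwards. So an upper and a lower disk on the two sides of such a height would also occur at a common height. Hence some level in this range has no upper or lower disk.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{base}]
Each circle of $H\cap D_i$ bounds a disk in $D_i$ with at most one puncture. Remove these circles by surgery along innermost disks, and let $H^*$ be a component of the result that meets $A$. We recover $H$ by tubing the components together, and each unpunctured sphere among them uses up an unpunctured tube. Therefore
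\[
-\chi(H^*\setminus L)\le-\chi(H\setminus L)\le2.
\]
If equality holds throughout and $H^*$ has no punctures, then all the surgery curves were inessential in $H$, and $H^*$ is isotopic to $H$.

Let $H^*$ meet $A$ in $2n$ points, so that it meets each $D_i$ in $n$ arcs. These arcs lift to spanning arcs of the vertical annuli $\widetilde D_i$, so $H^*$ is horizontal near $D_1\cup D_2\cup D_3$. In particular, $H^*\cap\partial B_i$ consists of parallel essential curves. Put $c_i=-\chi((H^*\cap B_i)\setminus L)$. Counting cells gives
\begin{equation}\label{cells}
-\chi(H^*\setminus L)=n+c_1+c_2+c_3.
\end{equation}

Call $B_i$ \emph{meridional} if the curves on its boundary bound disks in $B_i\setminus L$. In that case there are $n/\alpha_i$ curves, so $\alpha_i$ divides $n$ and $c_i\ge-n/\alpha_i$. Otherwise $c_i\ge0$, with equality only if $H^*\cap B_i$ consists of unpunctured annuli. If all three tangles were meridional, capping the curves with disks would give a closed horizontal surface, contrary to Lemma~\ref{horizontal}.

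If exactly one tangle is meridional, then \eqref{cells} is at least $3n/4\ge3$. If none is and $n=1$, then each $\partial B_i$ contains a single curve, and \eqref{cells} is at least $4$. If two are meridional, then \eqref{cells} is at least $n/2\ge2$. So, after relabeling, only two cases remain:
\begin{enumerate}
\item[(a)] $n=2$, no tangle is meridional, and $H^*$ meets each $B_i$ in one annulus;
\item[(b)] $n=\alpha_1=\alpha_2=4$, and $H^*$ meets each of $B_1$ and $B_2$ in a disk and $B_3$ in at most two annuli.
\end{enumerate}
In both cases $H^*$ has no punctures and $\chi(H^*)=-2$, so we may take $H=H^*$.

Each of these annuli lifts to two disjoint incompressible annuli in a solid torus, so it cuts off an unpunctured collar from its tangle. In the rest of $Y$ the surface $\widetilde H$ is horizontal, over a base of negative Euler characteristic. Each side of $\widetilde H$ is therefore a union of products $F\times I$ and solid tori, glued along incompressible annuli.

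Since that side is a handlebody, some gluing annulus has a boundary compressing disk lying in one of these regions. The disk cannot lie in a product, as its boundary would pass between the two horizontal faces exactly once. Nor can it lie in a solid torus with two or more gluing annuli. So \emph{each} side of $H$ contains a collar cut off by an innermost annulus.

In case (a), the three collars lie on the same side, since each contains the strips between the two arcs in the adjacent disks $D_i$. In case (b), there is one annulus, or two nested annuli, or two annuli side by side. Again all innermost collars lie on one side. This is a contradiction.
\end{proof}

\section{Strongly Irreducible Surfaces for Trees with More than Three Leaves}\label{More}

\begin{Prop}\label{strong}
Let $k\ge4$, and let $H$ be a strongly irreducible bridge surface. Then either $\ext(H)\ge k-1$, or $A_v$ is isotopic in $S^3\setminus L$ into $H$ for some branch vertex $v$ with at least two twigs.
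\end{Prop}

We prove this through three lemmas, assuming throughout the section that the second alternative fails. Let $V$ and $W$ be the sides of $H$. Using Lemma~\ref{sweep}(1), isotope $H$ to meet $\cS$ in curves essential in $\cS$, and in as few of them as possible. These curves are also essential in $H$, and $H$ meets every sphere of $\cS$. By minimality, no component of the intersection of $H$ with a piece is boundary parallel, and no component of $\cS\cap V$ or $\cS\cap W$ is parallel into $H$.

\begin{Lemma}\label{position}
There is a piece $X_0$ containing c-disks for $H$ in both $V$ and $W$. The surface $H$ is horizontal in every other piece, and no curve of $H\cap\partial X_0$ has the fiber slope of $X_0$.
\end{Lemma}
\begin{proof}
Choose a c-disk in $V$ meeting $\cS$ minimally. The components of $\cS\cap V$ are c-incompressible annuli and twice-punctured disks. So the intersection contains no circles, and no arcs that cut off unpunctured disks from $\cS\cap V$.

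Suppose it contains an arc. An outermost unpunctured subdisk then boundary compresses a component of $\cS\cap V$, producing one unpunctured disk or two once-punctured disks, which we can push off $\cS$. At least one of them is a c-disk, since the component is not parallel into $H$. Thus $V$ contains a c-disk disjoint from $\cS$, and so does $W$.

By strong irreducibility, these two disks lie in the same piece $X_0$, and $H$ is c-incompressible in every other piece. By Theorem~\ref{vertical}, it is vertical or horizontal there. If $H$ were vertical in a piece with two twigs, its boundary curves in that piece would be isotopic to the axis, contrary to our assumption. So it is horizontal in all such pieces other than $X_0$.

Now work from these pieces towards $X_0$. Suppose that $H$ is horizontal in everything beyond a boundary sphere of a piece $X$. By Lemma~\ref{horizontal}, the slope on that sphere is not the fiber slope of $X$. If $X\ne X_0$, it follows that $H$ is horizontal in $X$. If $X=X_0$, this is the last assertion.
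\end{proof}

Glue a rational tangle to each boundary sphere of $X_0$, chosen so that the curves of $H$ on that sphere bound unpunctured disks in it. This gives a link $L'\subset S^3$. Cap off $H_0=H\cap X_0$ with these disks to get a closed surface $H'$.

\begin{Lemma}\label{cap}
The surface $H'$ is a bridge surface for $L'$.
\end{Lemma}
\begin{proof}
Compress $H_0$ along a maximal family $\Delta$ of disjoint, nonparallel c-disks in $V\cap X_0$, and call the result $R$. By maximality, $R$ has no c-disk on the side away from $W$. The boundary of a c-disk on the other side would remain essential in the closed surface $R\cup(H\setminus H_0)$, because the curves of $H\cap\cS$ bound no disks with at most one puncture. So Lemma~\ref{sweep}(2) shows that $R$ is c-incompressible in $X_0$.

The closed components of $R$ lie in $V$, so they bound trivial balls. No other component is vertical, by Lemma~\ref{position}. A horizontal component would meet every sphere of $\partial X_0$, in the slopes of $H$. Together with $H\setminus H_0$, it would contradict Lemma~\ref{horizontal}. By Theorem~\ref{vertical}, every component of $R$ with boundary is boundary parallel.

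No component of $H_0$ is boundary parallel, so each has a c-disk in $V$. By symmetry each has one in $W$, and strong irreducibility then implies that $H_0$ is connected. Hence the union $N_0$ of $W\cap X_0$ and a neighborhood of $\Delta$ is a single complementary region of $R$.

One complementary region of $R$ contains a parallel copy of $\partial X_0$. It cannot lie in $V$, so it is $N_0$. Every component of $R$ is adjacent to $N_0$, so the balls and collars cut off by $R$ are not nested. Consequently, $V\cap X_0$ is built from trivial balls and collars on the components of $V\cap\partial X_0$ by attaching $1$-handles, some of which have their cores in $L$.

The capping disks cut each new rational tangle into slabs $D^2\times I$ and two trivial balls. Each collar, together with the adjacent slab or ball, is a trivial ball. So the side of $H'$ containing $V\cap X_0$ is a handlebody pair. The same argument applies to $W$.
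\end{proof}

A \emph{limb} is the side of a sphere of $\cS$ that does not contain $X_0$. For a limb $Z$, let $k(Z)$ be its number of twigs, so that it consists of $k(Z)-1$ pieces. Let $n(Z)$ be the number of curves of $H\cap\partial Z$, and let $2y(Z)$ be the number of times their lifts meet a fiber of the piece outside $Z$. For any union of pieces $Z$, set $c(Z)=-\chi((H\cap Z)\setminus L)$. The \emph{surplus} of a limb is
\[
s(Z)=c(Z)-2(k(Z)-1)=\sum_{X\subset Z}(c(X)-2).
\]

\begin{Lemma}\label{surplus}
Every limb satisfies $s(Z)\ge0$. If $s(Z)\le1$, then $y(Z)\ge4$.
\end{Lemma}
\begin{proof}
We use induction on the number of pieces. Let $X$ be the piece of $Z$ adjacent to $\partial Z$. It has $j\le2$ twigs, and the rest of $Z$ consists of $2-j$ smaller limbs. Let $\widetilde H$ meet a regular fiber of $\widetilde X$ in $2d$ points. Then the smaller limbs have $y=d$. Since $\widetilde H$ separates, it meets every fiber an even number of times, so $d$ is a multiple of each cone order $\alpha$ of $X$. The surface $\widetilde H\cap\widetilde X$ covers the base with degree $2d$, which gives
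\[
c(X)\ge d\Bigl(1-\sum\frac1\alpha\Bigr).
\]

If $j=2$, then $d\ge4$ and $c(X)\ge2$, so $s(Z)\ge0$. If $j=1$, then $d\ge4$ and $c(X)\ge3$, so $s(Z)\ge1$. If $j=0$ and $d\ge4$, then $s(Z)\ge2$. If $j=0$ and $d\le3$, then both smaller limbs have surplus at least $2$, so $s(Z)\ge3$. This proves the first statement.

Suppose $s(Z)\le1$. Then either $j=2$, or $j=1$ and the smaller limb has surplus zero and so is a single piece. In both cases $d\ge4$ and $k(Z)\le3$. If $X$ and the piece outside $Z$ belong to the same vertex, then $y(Z)=d$.

Otherwise they belong to distinct vertices $v$ and $v'$, and $Z$ corresponds to an arm $U$ of $v'$. Root $T$ at $v'$. Every vertex of $U$ has at most three children. By \eqref{relation}, (A1), and induction from the leaves, every $u\in U$ satisfies
\[
|x_{\text{parent of }u}|\ge4|x_u|-3|x_u|=|x_u|.
\]
Hence $y(Z)/d=|x_{v'}|/|x_v|\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{strong}]
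Let $Z$ range over the limbs adjacent to $X_0$. Adding Euler characteristics gives
\begin{equation}\label{total}
\ext(H)=\ext(H')+\tfrac12\sum_Z\bigl(c(Z)+n(Z)\bigr).
\end{equation}
We can cap off $H\cap Z$ with $n(Z)$ disks in a rational tangle, obtaining a closed orientable surface with an even number of punctures. Therefore
\begin{equation}\label{parity}
c(Z)+n(Z)=2k(Z)-2+s(Z)+n(Z)
\end{equation}
is even. Since $s(Z)\ge0$ and $n(Z)\ge1$, it is at least $2k(Z)$. If $X_0$ has $j$ twigs, we conclude that
\[
\ext(H)\ge\ext(H')+k-j.
\]
By Lemma~\ref{cap}, $\ext(H')\ge0$. So we are done unless $j=2$ and $\ext(H')=0$.

In that case there is one limb $Z$, with $k(Z)=k-2$, and $L'$ is the unknot or the Hopf link. Its double branched cover has cyclic fundamental group. This cover is a Dehn filling of $\widetilde X_0$, which has two exceptional fibers, along a slope other than the fiber. The filling slope must meet the fiber exactly once, or there would be a third exceptional fiber. Thus $n(Z)=y(Z)$, and Lemma~\ref{surplus} gives $s(Z)+n(Z)\ge3$. The even number \eqref{parity} is then at least $2k(Z)+2$, and \eqref{total} gives $\ext(H)\ge k-1$.
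\end{proof}

\section{Tunnel Numbers from Net Extent}\label{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that $\nu(L)\ge P(T)$ by induction on the number of vertices. Proposition~\ref{base} and Lemma~\ref{paths}(1) cover the trees with at most three leaves. Let $k\ge4$, and let $\cH$ be as in Theorem~\ref{thin}.

Suppose first that $\cH$ has a thin surface. By Proposition~\ref{essential}, a component $S$ of $\cH^-$ is a standard sphere at some vertex $v$. Cut along $S$ and fill each side with a rational tangle, so as to obtain links whose trees $T_1'$ and $T_2'$ are as in Lemma~\ref{paths}(3). The choice of tangle lets us prescribe the weights of $v$ and of the new leaf. Give the leaf weight $4$, and give $v$ a very large weight. The determinant of a subtree $U$ containing $v$ is an affine function of $w_v$. Its leading coefficient is the product of the determinants of the components of $U-v$, which is nonzero. So both trees are admissible. They have fewer vertices than $T$, because each side of $S$ contains at least two leaves.

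The compression body pairs adjacent to $S$ remain compression body pairs after filling. Indeed, the product $S\times I$ in such a pair becomes a rational tangle, which one more disk cuts into two trivial balls. Hence $\cH\setminus S$ splits into multiple bridge surfaces $\cH_1$ and $\cH_2$ for the two new links. Since $\ext(S)=1$, induction and Lemma~\ref{paths}(3) give
\[
\nu(L)=\netext(\cH_1)+\netext(\cH_2)-1\ge P(T_1')+P(T_2')-1\ge P(T).
\]

Suppose instead that $\cH$ is a strongly irreducible bridge surface $H$, and apply Proposition~\ref{strong}. If $\ext(H)\ge k-1$, we use Lemma~\ref{paths}(1). Otherwise $H$ contains the axis of a vertex with at least two twigs, up to isotopy. Let $T_i$ be the arms of this vertex. Proposition~\ref{axis}, induction, and Lemma~\ref{paths}(2) give
\[
\nu(L)=\ext(H)\ge\sum_iP(T_i)-1\ge P(T).
\]

This completes the induction. With \eqref{chain} and Theorem~\ref{upper} we obtain
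\[
P(T)\le\nu(L)\le t(L)\le b(L)-1\le P(T).
\]
Finally, a genus $g$ bridge surface with $b$ bridges has $g+b-1\ge\nu(L)=P(T)$. For a knot and $0\le g\le P(T)$, equality is attained by tubing a minimal bridge sphere along $g$ of its bridges.
\end{proof}

\textit{Remark}. The constant in (A1) is best possible. The following example is modeled on the second family of tunnel number one Montesinos knots in \cite{MSY,KS}. Let $T$ be the star with central weight $3$, eight leaves of weight $3$, and one leaf of weight $4$. Then (A2) holds, $P(T)=8$, and $L(T)$ is a knot of determinant $3^7$.

Let $X$ be the tangle formed by the central twists and the first eight twigs. Their fractions add up to $3-\frac83=\frac13$. So $\widetilde X$ fibers over the circle, with fiber a horizontal surface of degree $3$ that has genus $7$ and one boundary curve. The covering involution reverses the Seifert fibers, and we may choose the fibration so that it reflects the circle. A generic fiber then projects to a surface $F$ that cuts $X$ into two parts, each lifting to $F\times I$.

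The last twig has fraction $-\frac14$, and $\frac13-\frac14=\frac1{3\cdot4}$. Hence $\partial F$ bounds a twice-punctured disk that cuts the tangle of this twig into two products. The union of $F$ and this disk is a twice-punctured surface of genus $7$ whose sides lift to handlebodies. It is a genus $7$ bridge surface with one bridge, so $t(L(T))\le7<P(T)$.

\end{document}
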